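\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RR}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dH}{\mathrm d_H}
\newcommand{\I}{\mathcal I}

\begin{document}
\title{Exact Holographic Counterterm Actions and Anomalies for Boundaries of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a local intrinsic counterterm can cancel the gravitational stress tensor of the vacuum exactly, at finite cutoff, on an open set of boundary shapes. For a boundary of dimension $d\ge3$, this is possible in AdS space if and only if $d$ is odd, and it is never possible in flat space. For every odd $d$ the counterterm is given in closed form and works on all strictly convex boundaries. It can be completed so as to renormalize every asymptotically locally AdS space. For even $d$ the same formula gives the holographic anomaly exactly, at finite cutoff and for any strictly convex shape. The two impossibility results allow non-polynomial counterterms with any finite number of derivatives. For asymptotically flat black holes with $d\ge4$, we show that the Mann--Marolf action depends on the shape of a stationary cutoff. We construct a local counterterm that gives the correct action for every strictly convex shape.
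\end{abstract}

\section{Introduction}

The gravitational action of a non-compact space diverges, and some subtraction is needed to define it. Subtracting the action of a reference space \cite{gh,by} removes the vacuum contribution exactly, but it requires an isometric embedding of the boundary, which usually does not exist. The counterterm method \cite{hs,bk,ejm,kls} uses only the intrinsic geometry of the boundary. For Euclidean AdS space of radius $\ell$ and boundary dimension $d$ it gives
\begin{multline}\label{series}
\tilde S=\frac1{8\pi G}\int_{\partial X}d^dx\sqrt g\,\Big\{\frac{d-1}{\ell}+\frac{\ell R}{2(d-2)}\\
+\frac{\ell^3}{2(d-2)^2(d-4)}\Big(R_{ab}R^{ab}-\frac{dR^2}{4(d-1)}\Big)+\cdots\Big\}.
\end{multline}
This series cancels the vacuum contribution only asymptotically, on a boundary much larger than $\ell$. It cannot be used term by term in the limit $\ell\to\infty$.

Closed expressions are known for symmetric boundaries. The series was summed for $S^{d-1}\times\RR$ in Ref.~\cite{kls}. Ho \cite{ho} evaluated the action for $S^d$ at finite radius in all dimensions. From it he obtained the counterterms, the conformal anomaly and the flat limit, and he discussed what is missing for a spheroidal boundary (see also \cite{solo}). Jatkar and Sinha \cite{js} found that for $d=3$ the Born--Infeld term
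\be\label{BI}
\tilde S=\frac{\ell^2}{4\pi G}\int_{\partial X}d^3x\sqrt g\,\sqrt{\det\big(\ell^{-2}\delta^a_b-G^a{}_b\big)},
\ee
with $G_{ab}$ the Einstein tensor, makes the vacuum action independent of the cutoff for the symmetric slicings of AdS$_4$. They asked what happens in higher dimensions. Sen, Sinha and Suryanarayana \cite{sss} fitted counterterms with this property to $S^d$ and $S^1\times S^{d-1}$ for $d=3,5,7$, and also to products $H_p\times S^q$ for $d=5$. Their solutions contain 1, 9 and 31 free parameters. The relation of Eq.~(\ref{BI}) to the full series was studied in Ref.~\cite{bel}. In another direction, the divergent counterterms for conformally flat boundaries are known in every dimension \cite{amop}, and for odd $d$ they agree with the extrinsic Kounterterms \cite{olea}. Recent work on that approach can be found in \cite{abmo,ana}.

For asymptotically flat (AF) spaces, Mann and Marolf \cite{mm} proposed the trace of a tensor $k_{ab}$ defined by the contracted Gauss equation,
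\be\label{MM}
\tilde S=\frac1{8\pi G}\int_{\partial X}d^dx\sqrt g\,\tr k,\qquad (\tr k)k_{ab}-k_a{}^ck_{cb}=R_{ab}.
\ee
It cancels the action of flat space for every shape on which $k$ is determined. Its variation contains extra terms, which have been shown to be harmless on asymptotically round hyperbolic and cylindrical cutoffs \cite{mmmv,pm}. You \cite{you} recently found a shape-dependent correction in the quasilocal mass defined with the same reference term.

In this paper we ask whether a local counterterm can do all that a reference space does: cancel the vacuum stress tensor exactly, whatever the size and shape of the boundary. We obtain the following results for $d\ge3$.
\begin{itemize}
\item[(A)] For odd $d$, the counterterm (\ref{L}) below, which is algebraic in the curvature, makes the stress tensor vanish identically on every strictly convex hypersurface of AdS space. A completion of it keeps this property and renormalizes all asymptotically locally AdS spaces.
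\item[(B)] For even $d$, the same formula leaves the explicit stress tensor (\ref{Teven}). No local counterterm removes the vacuum stress tensor on an open set of shapes.
\item[(C)] In flat space, no local counterterm removes the vacuum stress tensor on an open set of shapes, in any dimension.
\item[(D)] For $d\ge4$, the counterterm (\ref{LAF}) gives the action $\beta M/(d-1)$ of a stationary AF solution for every strictly convex shape of the cutoff. The counterterm (\ref{MM}) does not.
\end{itemize}
The tensor $k$ in our construction is that of Ref.~\cite{mm} with a cosmological constant included. The antisymmetrized products we form from it are modeled on the Chern form used in \cite{olea,amop}. The proofs of (B) and (C) use the known relation between invariant variational problems and Lie algebra cohomology \cite{ap,tv}, and we derive the part of it that is needed.

The counterterm is constructed and varied in Sect.~2. Section 3 treats AdS space and the anomaly, and Sect.~4 treats AF spaces. Section 5 summarizes the results and their limitations.

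\section{Holographic Counterterm Actions}

We work in Euclidean signature with the action
\be\label{action}
S=-\frac1{16\pi G}\int_X\sqrt{\hat G}\Big(\hat R+\frac{d(d-1)}{\ell^2}\Big)-\frac1{8\pi G}\int_{\partial X}\sqrt g\,K .
\ee
Here $K_{ab}$ is the extrinsic curvature with respect to the outward normal $n$. A hypersurface is strictly convex if $K_{ab}$ is positive definite. The vacuum is hyperbolic space, or $\RR^{d+1}$ when $\ell=\infty$. The volume of the unit $d$-sphere is denoted by $\Omega_d$.

A \emph{local counterterm} is $\tilde S=(8\pi G)^{-1}\int\sqrt g\,L$, where the scalar $L$ is a smooth function of $g_{ab}$ and finitely many of its derivatives. It need not be polynomial, and it need only be defined on an open set of these variables. We write
\be\label{E}
\delta(\sqrt g\,L)=\tfrac12\sqrt g\,E^{ab}(L)\,\delta g_{ab}+\partial_a\theta^a(\delta g).
\ee
On solutions, the regularized action $S_{RA}=S+\tilde S$ has the variation $\frac12\int\sqrt g\,T^{ab}\delta g_{ab}$, with
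\be\label{T}
8\pi G\,T^{ab}=E^{ab}(L)-\pi^{ab},\qquad \pi^{ab}=Kg^{ab}-K^{ab}.
\ee
We call $L$ \emph{exact} on a class of hypersurfaces of the vacuum if $T^{ab}=0$ on all of them. An \emph{open set of shapes} is a class defined by a non-empty open condition on finitely many derivatives of the embedding.

For symmetric matrices of size at least three, put
\be
Q(k)=(\tr k)\,k-k^2 .
\ee
This map is an analytic diffeomorphism from the positive matrices onto an open set (cf.\ \cite{lw}). To see this, write the eigenvalues of $k$ as $k_i=e^{t_i}$. The eigenvalues $Q_i$ then form the gradient of $\sum_{i<j}e^{t_i+t_j}$, whose Hessian is positive definite. Also $Q_i-Q_j=(k_i-k_j)(\tr k-k_i-k_j)$, so $k$ and $Q(k)$ have the same eigenspaces. Hence $Q$ is injective. Its derivative $Q'$ multiplies off-diagonal entries by $\tr k-k_i-k_j>0$, and so is invertible.

In the rest of this section $\ell=1$. We define intrinsic tensors $k$, $s$ and $F$ by
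\be\label{k}
Q(k)^a{}_b=R^a{}_b+(d-1)\delta^a_b,\quad k>0,\qquad s=k-1,
\ee
\be\label{F}
F^{ab}{}_{cd}=R^{ab}{}_{cd}-2k^a{}_{[c}k^b{}_{d]}+2\delta^a_{[c}\delta^b_{d]} .
\ee
The tensor $F$ is traceless by construction. On a strictly convex hypersurface of the vacuum, the Gauss and Codazzi equations give
\be\label{GC}
k_{ab}=K_{ab},\qquad F=0,\qquad \nabla_{[a}k_{b]c}=0 .
\ee
No embedding is needed to define $k$. It exists for an open set of curvatures, which includes all curvatures small compared with $\ell^{-2}$.

Let $J=d$ for odd $d$ and $J=d/2$ for even $d$, and set
\be\label{v}
v_j=\frac{(-1)^j\,j!}{(d-2)(d-4)\cdots(d-2j)}\quad(0\le j<J),\qquad v_J=v_{J-1},
\ee
with $v_0=1$. Let $\sigma_j(s)$ be the $j$-th elementary symmetric function of the eigenvalues of $s$. Our counterterm is
\be\label{L}
L=\tr k-\sum_{j=0}^{J}v_j\sigma_j(s)-\sum_{j=2}^{J-2}\frac{v_{j+1}}{4\,(j+1)!}\,
\delta^{c_1\cdots c_{j+2}}_{a_1\cdots a_{j+2}}F^{a_1a_2}{}_{c_1c_2}\,s^{a_3}{}_{c_3}\cdots s^{a_{j+2}}{}_{c_{j+2}} ,
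\ee
where the generalized Kronecker symbol is the determinant of ordinary ones. The last sum may be started at $j=0$, since $F$ is traceless. To restore $\ell$, replace $k$ by $\ell k$ and $F$ by $\ell^2F$, and divide $L$ by $\ell$.

To vary $L$ we use an orthonormal coframe $e^a$, its spin connection $\omega^{ab}$ with covariant exterior derivative $D$, and the forms
\be
k^a=k^a{}_be^b,\qquad s^a=k^a-e^a,\qquad F^{ab}=R^{ab}-k^ak^b+e^ae^b .
\ee
A bracket $[\cdots]$ denotes the wedge product contracted with $\epsilon_{a_1\cdots a_d}$. Vector-valued one-forms commute inside it. Put
\begin{align}
\Sigma_j&=\frac{[s^je^{d-j}]}{j!\,(d-j)!}=\sigma_j(s)\,\vol, &
b_j&=\frac{s^je^{d-2-j}}{j!\,(d-2-j)!},\nonumber\\
X_j&=\frac{[\delta s\;s^je^{d-1-j}]}{j!\,(d-1-j)!}, &
Y_j&=\frac{[\delta e\;s^je^{d-1-j}]}{j!\,(d-1-j)!},
\end{align}
where an expression containing a negative power is zero. Then
\be\label{Lform}
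L\,\vol=d\,\Sigma_0+\Sigma_1-\sum_{j=0}^Jv_j\Sigma_j+\tfrac12[FB],\qquad
B=-\sum_{j=0}^{J-2}\frac{v_{j+1}}{j+1}\,b_j .
\ee
We have $\delta\Sigma_j=X_{j-1}+Y_j$, and inside a bracket
$\delta F=D\delta\omega-2(s+e)\delta s-2s\,\delta e$. Integrating the term $D\delta\omega$ by parts gives, up to an exact form,
\begin{align}\label{var1}
\delta(L\,\vol)={}&d\,Y_0+X_0+Y_1-\sum_{j=0}^Jv_j(X_{j-1}+Y_j)\nonumber\\
&+\sum_{j=0}^{J-2}v_{j+1}\Big(X_{j+1}+Y_{j+1}+\frac{d-1-j}{j+1}X_j\Big)\nonumber\\
&+\tfrac12[\delta\omega\,DB]+\tfrac12[F\,\delta B].
\end{align}
The coefficients of $X_0$, of $X_j$ for $1\le j\le J-2$, and of $X_{J-1}$ are respectively
\be\label{rec}
1+(d-2)v_1,\qquad v_j+\frac{d-2-2j}{j+1}\,v_{j+1},\qquad v_{J-1}-v_J .
\ee
All of them vanish by Eq.~(\ref{v}). The terms in $Y_j$ sum to $(d-1)Y_0+Y_1-v_JY_J$.

Now take $\delta e_a=\frac12\delta g_{ab}e^b$. Then $Y_j=\frac12t_j^{ab}\delta g_{ab}\,\vol$, where
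\be
t_j(s)=\frac{\partial\sigma_{j+1}}{\partial s}=\sum_{i=0}^j(-1)^i\sigma_{j-i}(s)\,s^i,\qquad
\tr t_j=(d-j)\sigma_j,\qquad t_d=0,
\ee
are the Newton tensors. Since $(d-1)t_0+t_1=(\tr k)g-k$, we obtain for an arbitrary boundary metric
\be\label{main}
E^{ab}(L)=(\tr k)g^{ab}-k^{ab}-v_J\,t_J^{ab}(s)+\Delta^{ab}.
\ee
The tensor $\Delta$ comes from the last line of Eq.~(\ref{var1}). Because $De=0$, the form $DB$ is proportional to $Dk$. Thus every term of $\Delta$ contains a factor $F$ or $Dk$, possibly differentiated. By Eq.~(\ref{GC}), $\Delta=0$ on every strictly convex hypersurface of the vacuum.

Next we compare $L$ with the series (\ref{series}). The order of a term will mean its number of derivatives. Equation (\ref{k}) gives $s=P+\cdots$, where $P$ is the Schouten tensor, and its trace is $2(d-1)\sigma_1(s)+2\sigma_2(s)=R$. Eliminating $\sigma_1$, we find for $d\ne4$
\be
L=d-1+\frac{R}{2(d-2)}-\frac{\sigma_2(P)}{d-4}+(\text{order}\ge6),
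\ee
which is Eq.~(\ref{series}). For $d=4$ we find exactly $L=3+R/4$. So for $d\le6$, $L$ contains all the standard counterterms of order less than $d$.

In higher dimensions a completion is needed for general boundary metrics. Consider finite sums of contractions of the curvature and its derivatives, with coefficients analytic in $k$. Let $\I$ consist of the sums in which each term has a factor $F$ or $Dk$, possibly differentiated. Let $\I^2$ consist of those with two such factors. If $N\in\I^2$, then $E(N)\in\I$. Adding $N$ to $L$ therefore changes neither the action nor the stress tensor of the vacuum. We show that \emph{there is an $N\in\I^2$ such that $L+N$ agrees with the standard counterterms at all orders less than $d$, up to a total derivative.}

The standard counterterms begin with $d-1$ and solve, at orders less than $d$, the constraint \cite{kls,dvv,ps}
\be
\mathcal H(E)\equiv\frac{(\tr E)^2}{d-1}-E^{ab}E_{ab}-R-d(d-1)=0 .
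\ee
The integral of this equation already determines them. Indeed, if two solutions first differ by a term $N_{2j}$ of order $2j$, then $\int\mathcal H$ differs at that order by $2\int\tr E(N_{2j})=2(d-2j)\int N_{2j}$. It is therefore enough to solve the constraint up to a total derivative. By the trace of Eq.~(\ref{k}),
\be\label{HZ}
\mathcal H\big((\tr k)g-k+Z\big)=2k^{ab}Z_{ab}+\frac{(\tr Z)^2}{d-1}-Z^{ab}Z_{ab}.
\ee

Let a dot denote the variation $\dot e^a=k^a$, that is, $\dot g_{ab}=2k_{ab}$. This variation preserves $\I$, for the following reason. The torsion equation expresses $\dot\omega$ linearly in $Dk$, so $\dot\omega\in\I$. Write $\dot k^a=e^a+\eta^a$, where $\eta_{ab}$ is symmetric. Then
\be\label{flow}
\dot F^{ab}=D\dot\omega^{ab}-\eta^ak^b-k^a\eta^b,\qquad (Dk^a)^{\cdot}=D\eta^a+\dot\omega^a{}_bk^b .
\ee
As $F$ remains traceless, the trace of the first equation gives $Q'(\eta)\in\I$. Hence $\eta\in\I$, and both expressions in Eq.~(\ref{flow}) lie in $\I$. It follows that the variation preserves $\I$ and $\I^2$.

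Up to a total derivative, $k^{ab}\Delta_{ab}\vol$ equals $\frac12[\dot\omega\,DB]+\frac12[F\dot B]$. The first term lies in $\I^2$. For the second we use $\dot s=-s+\eta$ and $\dot e=e+s$, which give $\dot b_j=(d-2-2j)b_j+(j+1)b_{j+1}$ modulo $\I$. The vanishing of the coefficients (\ref{rec}) then yields
\be
\dot B=b_0-v_Jb_{J-1}\quad\text{modulo }\I .
\ee
The bracket $[Fb_0]$ vanishes because $F$ is traceless. The terms $[Fb_{J-1}]$ and $t_J$ vanish for odd $d$ and have order at least $d$ for even $d$. By Eq.~(\ref{HZ}), $\mathcal H(E(L))$ thus equals some $h\in\I^2$, up to total derivatives and terms of order at least $d$.

Suppose that $h$ begins at order $2j<d$, and add $N_j=-h/(2(d-2j))$ to the counterterm. By Eq.~(\ref{HZ}), $h$ is replaced by
\be
h+\frac{2}{\sqrt g}\,(\sqrt g\,N_j)^{\cdot}+(\text{terms in }\I^2\text{ of order}>2j).
\ee
This again lies in $\I^2$. Since $\dot g=2g+2s$, the middle term begins with $2(d-2j)N_j$ and cancels $h$ at order $2j$. The same step can be repeated for the new counterterm, and after finitely many steps we obtain the required $N$.

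\section{AdS Space and Holographic Anomaly}

For odd $d$ we have $t_J=t_d=0$. Equations (\ref{T}), (\ref{GC}) and (\ref{main}) then show that
\be\label{Todd}
T^{ab}=0
\ee
\emph{on every strictly convex hypersurface of AdS space.} The same is true for $L+N$. This completed counterterm differs from the standard one by a total derivative and by terms of order greater than $d$. Hence it gives the usual renormalized action for every asymptotically locally AdS solution. This proves (A).

By Eq.~(\ref{Todd}), the vacuum action does not change when the boundary is deformed. A closed strictly convex hypersurface can be deformed to a small round sphere through strictly convex ones, by interpolating support functions in the Klein model. As the radius $r$ of the sphere tends to zero, $S$ vanishes and only the term $\sigma_d(s)\simeq(\ell/r)^d$ survives in $\tilde S$. Therefore
\be\label{Fsphere}
S_{RA}=-\frac{v_d\,\Omega_d\,\ell^{d-1}}{8\pi G}
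=(-1)^{(d+1)/2}\,\frac{(d-1)!!}{(d-2)!!}\,\frac{\Omega_d\,\ell^{d-1}}{8\pi G}
\ee
for every such boundary, of any size.

For $d=3$ we have $(v_1,v_2,v_3)=(-1,-2,-2)$, and so $L=2\ell^2\det k$. The eigenvalues of $\ell^{-2}-G$ are the products $k_ik_j$ with $i<j$, so this is the Born--Infeld term (\ref{BI}). That term is thus exact for all strictly convex shapes, and Eq.~(\ref{L}) is its extension to every odd dimension.

For $d=5$ we have $(v_1,\dots,v_5)=(-\frac13,\frac23,2,\frac83,\frac83)$. As a check, take $\ell=1$ and a sphere of geodesic radius $\rho$, and put $c=\cosh\rho$. Direct evaluation of Eqs.~(\ref{action}) and (\ref{L}) gives
\be
\frac{8\pi G\,S}{\Omega_5}=-4c^5+\frac{20}3c^3-\frac83,\qquad
\frac{8\pi G\,\tilde S}{\Omega_5}=4c^5-\frac{20}3c^3 ,
\ee
in agreement with Eq.~(\ref{Fsphere}). The values of $S_{RA}$ for $d=3$ and $d=5$ are the known sphere free energies $\pi\ell^2/(2G)$ and $-\pi^2\ell^4/(3G)$.

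For even $d=2m$, Eq.~(\ref{v}) gives $v_m=(-\frac12)^{m-1}$. On every strictly convex hypersurface of AdS space we obtain
\be\label{Teven}
T^{ab}=-\frac{(-\frac12)^{m-1}}{8\pi G\ell}\;t_m^{ab}(s),\qquad
\mathcal A\equiv T^a{}_a=\frac{(-1)^m\,d}{2^m\,8\pi G\ell}\;\sigma_m(s),
\ee
where $s^a{}_b=\ell K^a{}_b-\delta^a_b$. These formulas hold at finite cutoff. Near the conformal boundary $s\simeq\ell^2P$, and $\mathcal A$ becomes the known anomaly of a conformally flat boundary, proportional to $\sigma_m(P)$ \cite{gj,amop}. For a large round sphere,
\be
\mathcal A\simeq\frac{(-1)^m\,d\,\ell^{d-1}}{8\pi G}\binom dm\Big(\frac{R}{4d(d-1)}\Big)^m .
\ee
This is the arbitrary dimensional anomaly of Ref.~\cite{ho}. It equals $\ell^3R^2/(768\pi G)$ for $d=4$ and $-\ell^5R^3/(115200\pi G)$ for $d=6$.

On round spheres the cutoff dependence can be removed by a term containing $R^{d/2}\ln R$, as the closed expressions of Ref.~\cite{ho} show. Since we allow non-polynomial counterterms, the usual argument that the anomaly cannot be removed does not apply. We now prove that it nevertheless cannot be removed on any open set of shapes.

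Parametrize hypersurfaces of the vacuum as $x^\mu(y)$. Regard $y^a$ and the derivatives $\partial_Ix^\mu$ as coordinates on jet space, and let $\mathcal U$ be an open subset of it. The tensors $g$ and $K$ are invariant under the connected isometry group $\mathcal G$, so we may take $\mathcal U$ to be $\mathcal G$-invariant. A $(p,q)$-form on $\mathcal U$ has $p$ factors $dy^a$ and $q$ factors $\delta\partial_Ix^\mu$, with coefficients that depend on finitely many coordinates. The exterior derivative is $\mathbf d=\dH+\delta$, where $\dH=dy^a\wedge\partial_a$ is formed with total derivatives. A form on the vacuum defines a form on $\mathcal U$ through $dx^\mu=\partial_ax^\mu dy^a+\delta x^\mu$. Let $\mathcal K$ be a connected subgroup of $\mathcal G$. We need two facts (cf.\ \cite{wald,ap,tv}).

\medskip\noindent
(i) \emph{A $\mathcal K$-invariant $(p,q)$-form with $p<d$ and $q\ge1$ that is $\dH$-closed is $\dH$ of a $\mathcal K$-invariant form. For $p=0$ it is zero.}
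\medskip

Let $\vartheta^A$ be the components of $\delta x$ in the frame $(\partial_ax,n)$. The forms $dy^a$ and $\partial_I\vartheta^A$ are an invariant basis, so an invariant form has invariant coefficients in this basis. Grade forms by the total number of derivatives on the $\vartheta$'s. The part of $\dH$ that raises the grade acts only on the $\vartheta$'s. If a derivative on the $i$-th factor is represented by a variable $p_i$, this part is the wedge product with $\Pi=(p_1+\dots+p_q)_a\,dy^a$. The components of $\Pi$ are independent polynomial variables, so $\Pi\wedge{}$ is a Koszul differential and has no cohomology for $p<d$. It also commutes with antisymmetrization of the $q$ factors. The highest-grade part of a closed form is therefore $\Pi\wedge\beta$, where the coefficients of $\beta$ are constant linear combinations of the given ones. Subtracting $\dH\beta$ lowers the grade, and induction proves (i).

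\medskip\noindent
(ii) \emph{Let $\Omega$ be a closed $\mathcal K$-invariant form on the vacuum. Suppose that, for some $\mathcal K$-invariant form $\alpha$ on $\mathcal U$, the difference $\Omega-\mathbf d\alpha$ has only components with $p<d$ and $q\ge1$. Then the pullback of $\Omega$ to $\mathcal K$ along an orbit is the differential of a left-invariant form.}
\medskip

The difference is closed, so its component with the largest $p$ is $\dH$-closed. By (i), we can remove that component by changing $\alpha$, and this alters only the component with $p$ one lower. Continuing down to $p=0$ gives $\Omega=\mathbf d\alpha$ with $\alpha$ invariant. Pulling back by $h\mapsto h\cdot j$, for a fixed $j\in\mathcal U$, proves (ii).

We also need the variation of the Gibbons--Hawking term under a displacement $\delta x=fn+\zeta^a\partial_ax$. We have $\delta g_{ab}=2fK_{ab}+2\nabla_{(a}\zeta_{b)}$ and $\delta K=-\nabla^2f-(K^{ab}K_{ab}-d/\ell^2)f+\zeta^a\nabla_aK$. Using $\nabla_a\pi^{ab}=0$, we get
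\be\label{varK}
\delta(\sqrt g\,K)=\sqrt g\,\Big(\tfrac12\pi^{ab}\delta g_{ab}+\frac d{\ell^2}f+\nabla_a\lambda^a\Big),\qquad
\lambda^a=K^a{}_b\zeta^b-\nabla^af .
\ee

Now let $d$ be even, and let $L$ be any local counterterm. Suppose only that $T^{ab}K_{ab}=0$ on $\mathcal U$, which says that the vacuum action does not depend on the position of the cutoff. As $T^{ab}$ is conserved, $T^{ab}\delta g_{ab}=2\nabla_a(T^{ab}\zeta_b)$. Equations (\ref{E}) and (\ref{varK}) then give
\be
\delta\big((K-L)\,\vol\big)=\frac d{\ell^2}\,f\,\vol+\dH(\text{a $\mathcal G$-invariant form}).
\ee
Up to sign, $f\,\vol$ is the $(d,1)$-component of the bulk volume form $\Omega$. Hence (ii) applies to $\Omega$ with $\mathcal K=\mathcal G=SO_0(d+1,1)$.

The complex of left-invariant forms depends only on the Lie algebra, and $\mathfrak{so}(d+1,1)$ and $\mathfrak{so}(d+2)$ have the same complexification. It follows that the volume form of $S^{d+1}$ becomes exact when pulled back by the map $SO(d+2)\to S^{d+1}$, $h\mapsto h\,o$, where $o$ is the north pole.

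This is false for even $d$, by a classical argument. Let $r_z$ be the reflection in the hyperplane orthogonal to $z\in S^{d+1}$, and map $z$ to $r_zr_o\in SO(d+2)$. The composite map of the sphere to itself sends $(\cos t,\,w\sin t)$ to $(\cos2t,\,w\sin2t)$, where $w\in S^d$. The pullback of the volume form by this map has the integral
\be
2\,\Omega_d\int_0^\pi\sin^d(2t)\,dt>0 ,
\ee
so it is not exact. This contradiction completes the proof of (B).

\section{AF Space and Holographic Anomaly}

For round boundaries, the flat counterterm is the limit $\ell\to\infty$ of the AdS expression \cite{kls,ho}. For general shapes Eq.~(\ref{L}) has no such limit, as is already clear from $L=2\ell^2\det k$ in three dimensions. We show that no other choice could do better: \emph{for $d\ge2$, no local counterterm is exact on an open set of hypersurfaces of $\RR^{d+1}$.} A related non-locality, in the asymptotic solution of the field equations, was found in Ref.~\cite{hss}. The obstruction here arises in the vacuum itself.

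Suppose that $E^{ab}(L)=\pi^{ab}$ on an open set $\mathcal U$. A dilatation $x\to\rho x$ multiplies $g_{ab}$ by $\rho^2$ and $\sqrt g\,\pi^{ab}$ by $\rho^{d-3}$. For $\rho$ near 1, the density $\sqrt g\,L$ evaluated at $\rho^2g$ therefore has the variational derivative $\frac12\rho^{d-1}\sqrt g\,\pi^{ab}$. Differentiating at $\rho=1$ and using Eq.~(\ref{E}), we see that
\be
L_1=\frac{g_{ab}E^{ab}(L)}{d-1}
\ee
is also exact on $\mathcal U$. Moreover $L_1=K$ pointwise on $\mathcal U$.

Comparing Eq.~(\ref{E}) for $L_1$ with Eq.~(\ref{varK}) at $\ell=\infty$, we find
\be
\partial_a\big(\sqrt g\,\lambda^a-\theta^a(\delta g)\big)=0
\ee
for every displacement $\delta x$. The current in parentheses is thus an invariant, $\dH$-closed $(d-1,1)$-form. By (i) it equals $\dH U$, with $U$ an invariant $(d-2,1)$-form.

Now let $\delta x$ be the rotation $\xi$ in the plane of the last two coordinate vectors, $\mathbf e_d$ and $\mathbf e_{d+1}$. Then $\delta g=0$, so the term $\theta$ drops out. The vector $\lambda$ is the change of the normal, $n_d\mathbf e_{d+1}-n_{d+1}\mathbf e_d$. The bivectors $n\wedge\lambda$ and $\mathbf e_d\wedge\mathbf e_{d+1}$ differ by a bivector tangent to the hypersurface. Contracting both with the volume form of $\RR^{d+1}$, we obtain
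\be\label{flatid}
\pm\,\dH U(\xi)=\dH x^1\wedge\cdots\wedge\dH x^{d-1}.
\ee
Let $\mathcal K$ be the group of translations along $x^1,\dots,x^{d-1}$. These commute with $\xi$, so $U(\xi)$ is $\mathcal K$-invariant. By Eq.~(\ref{flatid}), fact (ii) applies to $\Omega=dx^1\wedge\cdots\wedge dx^{d-1}$ with $\alpha=\pm U(\xi)$. The volume form of $\RR^{d-1}$ would then be the differential of a form with constant coefficients, which is absurd. This proves (C).

Flat space therefore has an anomaly in every dimension, in the sense that its stress tensor cannot be removed by local terms. In particular, no modification of the counterterm (\ref{MM}) eliminates the extra terms of Ref.~\cite{mmmv} for general shapes.

A less demanding requirement is that the action of a black hole be independent of the shape of the cutoff. This can be met. Let $d\ge4$, and consider a Ricci-flat space whose asymptotic region has the metric
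\be\label{AF}
ds^2=(1+2\Phi)\,d\tau^2+(1+2\psi)\,d\mathbf x^2+O(r^{1-d}),\qquad
\Phi=-\frac{\mu}{2r^{d-2}},\quad\psi=-\frac{\Phi}{d-2}.
\ee
Here $\mathbf x\in\RR^d$, the period of $\tau$ is $\beta$, and the mass is $M=(d-1)\Omega_{d-1}\mu/(16\pi G)$. The remainder is independent of $\tau$, and its first and second derivatives are $O(r^{-d})$ and $O(r^{-d-1})$. We take the cutoff to be $S^1\times\rho\Sigma$ with $\rho\to\infty$, where $\Sigma\subset\RR^d$ is any closed strictly convex hypersurface enclosing the origin. This covers the Schwarzschild--Tangherlini solution. It also covers the Euclidean Myers--Perry solution \cite{mp}, provided $\Sigma$ is invariant under the rotation that accompanies the identification of $\tau$.

Let $\gamma_{ij}$, $K_{ij}$ and $H$ be the metric, extrinsic curvature and mean curvature of $\rho\Sigma$ in flat space. The vacuum action is of order $\rho^{d-2}$. We therefore need only the terms linear in $\Phi$, and the rest contribute $O(1/\rho)$. The bulk action vanishes. Since $\Phi+(d-2)\psi=0$, the boundary term is
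\be\label{KAF}
\sqrt g\,K=\sqrt\gamma\,\big(H+\partial_n\Phi+(d-1)\partial_n\psi\big)=\sqrt\gamma\,\Big(H-\frac{\partial_n\Phi}{d-2}\Big).
\ee
The flux of $\Phi$ does not depend on $\Sigma$, so
\be\label{SAF}
S=-\frac{\beta}{8\pi G}\oint\sqrt\gamma\,H+\frac{\beta M}{d-1}+O(1/\rho).
\ee
The counterterm should reproduce the first term with no correction linear in $\Phi$.

Near the product metric $d\tau^2+\gamma$, the lowest eigenvalue of the boundary Ricci tensor is simple. Let $u$ be its unit eigenvector. On the $(d-1)$-dimensional space orthogonal to $u$, define
\be\label{LAF}
\mathcal E_{ij}=R_{iajb}u^au^b,\qquad
\tilde R_{ij}=R_{ij}-\frac{\mathcal E_{ij}-\mathcal E^l{}_l\,g_{ij}}{d-2},\qquad
L_{AF}=\tr Q^{-1}(\tilde R).
\ee
Here $Q^{-1}$ is the positive branch, which is well defined because $d-1\ge3$. This counterterm is algebraic in the boundary curvature. The combination $\tilde R$ is suggested by the Ricci tensor of the Einstein-frame metric obtained by reduction along $\tau$.

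For the boundary metric $(1+2\Phi)d\tau^2+(1+2\psi)\gamma$, the vector $u$ points along $\tau$. To first order,
\be\label{ricci}
\mathcal E_{ij}=-\nabla_i\nabla_j\Phi,\qquad R^\tau{}_\tau=-\nabla^2\Phi,\qquad
R_{ij}=R_{ij}[\gamma]-\frac{\nabla_i\nabla_j\Phi-\gamma_{ij}\nabla^2\Phi}{d-2},
\ee
where $\nabla$ is now the connection of $\gamma$. Hence $\tilde R_{ij}=R_{ij}[\gamma]$. The Gauss equation for $\rho\Sigma$ gives $L_{AF}=(1-\psi)H$, and so $\sqrt g\,L_{AF}=\sqrt\gamma\,H$ to this order. With Eq.~(\ref{SAF}) we conclude that
\be\label{resAF}
\lim_{\rho\to\infty}S_{RA}=\frac{\beta M}{d-1}
\ee
\emph{for every strictly convex $\Sigma$.} For $M=0$ and flat bulk the cancellation is exact at finite $\rho$. In particular it is exact on the spheroids considered in \cite{kls,ho,solo}, in every dimension $d\ge4$ and for any eccentricity.

We now carry out the same calculation with the counterterm (\ref{MM}), for $\Sigma$ close to a round sphere. In the vacuum $k=0\oplus K^i{}_j$. Linearizing $Q(k)^a{}_b=R^a{}_b$ gives
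\be
\delta\tr k=\nu^a{}_b\,\delta R^b{}_a,\qquad \nu=c\,(H-2k)^{-1},\qquad c^{-1}=1+\tr\big(k(H-2k)^{-1}\big).
\ee
The terms without derivatives of $\Phi$ cancel as before. By Eq.~(\ref{ricci}), the remaining term adds to Eq.~(\ref{resAF}) the amount
\be
\frac{\beta}{8\pi G}\oint\sqrt\gamma\,Z^{ij}\nabla_i\nabla_j\Phi,\qquad
Z^{ij}=-\nu^\tau{}_\tau\gamma^{ij}-\frac{\nu^{ij}-\nu^l{}_l\gamma^{ij}}{d-2}.
\ee
This is independent of $\rho$, so we set $\rho=1$. Let $\Sigma$ be the surface $r=1+\epsilon Y$, where $Y$ is a spherical harmonic with $\nabla^2Y=-\chi Y$. The function $c$ is symmetric and scale invariant in the principal curvatures, so $c=(d-3)/(2(d-2))+O(\epsilon^2)$. The Codazzi equation gives, to first order in $\epsilon$,
\be
\nabla_i\nu^{ij}=\frac{c\,\nabla^jH}{(d-3)^2},\qquad
\nabla^j\nu^l{}_l=-\frac{c\,\nabla^jH}{d-3},\qquad
\nabla^j\nu^\tau{}_\tau=-\frac{c\,\nabla^jH}{(d-1)^2}.
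\ee
Hence $\nabla_iZ^{ij}=-2\nabla^jH/((d-1)^2(d-3))$. To the same order, $H=d-1+\epsilon(\chi-d+1)Y$ and $\Phi=-\frac\mu2+\frac\mu2(d-2)\epsilon Y$. Integrating by parts, we find that the Mann--Marolf action is
\be\label{MMshape}
\lim_{\rho\to\infty}S_{RA}=\frac{\beta M}{d-1}\left(1+\frac{2(d-2)\,\chi\,(\chi-d+1)}{(d-1)^2(d-3)}\,\epsilon^2\langle Y^2\rangle+O(\epsilon^3)\right),
\ee
where $\langle\cdot\rangle$ is the average over the sphere. The correction vanishes for dilatations ($\chi=0$) and translations ($\chi=d-1$), and is positive for every other harmonic. There is no conflict with Refs.~\cite{mm,mmmv,pm}, whose cutoffs become round at infinity. Equations (\ref{resAF}) and (\ref{MMshape}) prove (D).

The restriction to $d\ge4$ is necessary. For $d=3$, suppose that a local counterterm cancelled the flat action on $S^1\times\Sigma$ for all surfaces $\Sigma$ near a closed strictly convex one. It would define a local functional of the two-metric $\gamma$ equal to $\oint\sqrt\gamma\,H$. Every variation of $\gamma$ is induced by a displacement of $\Sigma$, by the solvability of the linearized Weyl problem \cite{nir}. By Eq.~(\ref{varK}), the functional would then be exact on an open set of surfaces in $\RR^3$. We have shown above that this is impossible.

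\section{Summary and Discussions}

We have studied local counterterms that cancel the vacuum stress tensor at finite cutoff, with no symmetry assumed for the boundary. For $d\ge3$ and $0<\ell\le\infty$, such a counterterm exists on an open set of shapes if and only if $d$ is odd and $\ell$ is finite. In that case the single formula (\ref{L}) works on all strictly convex boundaries. It extends the spherical results of Ref.~\cite{ho} and the low-dimensional results of Refs.~\cite{js,sss}, and its completion contains the standard counterterms for all boundary metrics. For even $d$ it gives the anomaly (\ref{Teven}) at finite cutoff.

The two obstructions have different origins. In AdS space with even $d$, the obstruction is the cohomology class of the bulk volume form. In flat space it is the flux (\ref{flatid}) associated with a rotation, and it is present in every dimension. The passage from AdS to flat counterterms by the limit $\ell\to\infty$, which succeeds for round boundaries, therefore cannot preserve exactness on an open set of shapes. The action of stationary AF solutions can still be made independent of the shape when $d\ge4$, by the counterterm (\ref{LAF}).

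Our results have some limitations. Exactness refers to spaces of constant curvature, and the action of a black hole still depends on the cutoff until the cutoff is removed. The completion $N$, needed only for $d\ge7$, is given by a finite recursion and not in closed form. The counterterm (\ref{LAF}) has been analyzed only for stationary cutoffs. It would be interesting to know how far it can be extended to time-dependent ones, and whether exact counterterms exist in the presence of matter.

\end{document}
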